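\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{examples}[theorem]{Examples}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\fy}{\mathfrak{y}}
\newcommand{\N}{\mathrm{N}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Div}{Div}
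\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}

\title{Strong Minkowski units in arbitrarily large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that there are totally real Galois number fields of arbitrarily large degree whose unit groups are generated by the conjugates of a single unit. We also obtain an analogue for $S$-units over any number field of odd $S$-class number.
\end{abstract}

\maketitle

\section{Introduction}

Let $L/K$ be a finite Galois extension of number fields with group $G$, and let $S$ be a finite set of places of $K$ that contains the archimedean places and splits completely in $L$. Write $\mathcal{O}_{L,S}^\times$ for the group of $S$-units of $L$, $\mu_L$ for its torsion subgroup and $T_G$ for the sum in $\Z[G]$ of the elements of $G$. The Dirichlet--Herbrand Theorem shows that an isomorphism of $G$-modules
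\begin{equation}\label{standard}
\mathcal{O}_{L,S}^\times/\mu_L\cong \Z[G]/(T_G)\oplus \Z[G]^{|S|-1}
\end{equation}
exists after tensoring with $\Q$, and it is a classical problem to decide when one exists over $\Z$. If $K=\Q$ and $S=\{\infty\}$, this happens precisely when the totally real field $L$ has a `strong Minkowski unit', that is, a unit whose conjugates generate $\mathcal{O}_L^\times/\{\pm1\}$.

The existence of such units has been studied for particular groups: by Brumer \cite{Brumer} for cyclic groups of prime order, by Bouvier and Payan \cite{BP} and Duval \cite{Duval} for groups of type $(p,p)$, and by Marko \cite{Marko} for certain cyclic groups of order $pq$ (see \cite{BL, LL} for more references). As far as we know, it has remained open whether the totally real fields with a strong Minkowski unit have unbounded degree. Cyclotomic units would give an affirmative answer if infinitely many real cyclotomic fields of prime power conductor had class number one, but this is not known (cf.\ \cite{GS}).

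More has been proved after tensoring with $\Z_p$. Burns \cite{Burns} gave a criterion for abelian fields to satisfy (\ref{standard}) locally, and Lee and Lim \cite{LL} treat a class of groups with cyclic Sylow $p$-subgroup. Burns, Lim and Maire \cite{BLM} established the $p$-adic form of (\ref{standard}) for certain cyclic $p$-extensions. In a wider family they estimated the number of `independent Minkowski $S$-units', an invariant that is important in the theory of class field towers \cite{HMR, Ozaki}. Allowing the base field to vary, Kataoka and Ozaki \cite{KO} have realised prescribed $\Z_p[G]$-lattices, up to free summands, as $p$-completed unit groups of $p$-extensions. Results of this kind do not distinguish between $\Z[G]$-lattices in the same genus.

The following result concerns the $\Z[G]$-module itself, over a fixed base field.

\begin{theorem}\label{main}
Let $K$ be a number field and $S$ a finite set of places of $K$, containing the archimedean places, for which the $S$-class number of $K$ is odd. Set $w:=|\mu_K|$. Then, for every natural number $n$, there are infinitely many tamely ramified Galois extensions $L/K$ with group $G\cong(\Z/2)^n$ in which $S$ splits completely and for which there is an isomorphism of $\Z[G]$-modules
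\begin{equation}\label{main iso}
\mathcal{O}_{L,S}^\times\cong \Z[G]/(wT_G)\oplus\Z[G]^{|S|-1}.
\end{equation}
In particular, for every $n$ there are infinitely many totally real Galois extensions of $\Q$ of degree $2^n$ that have a strong Minkowski unit.
\end{theorem}

On dividing (\ref{main iso}) by torsion one obtains (\ref{standard}). We note that the last assertion cannot be explained by class number one, since multiquadratic fields of large degree have even class number (cf.\ \cite{Frohlich}). It is also not a formal consequence of its local version, since the genus of $\Z[G]/(T_G)$ contains at least $2^{(n-4)2^{n-1}+4}$ isomorphism classes if $n\ge2$ (see Remark \ref{genus}).

The proof has two parts. In the first we construct multiquadratic extensions of arbitrarily large degree from which every $S$-unit of $K$ is the norm of an $S$-unit (Theorem \ref{norms}). This gives (\ref{main iso}) after tensoring with $\Z_2$. In the second we record the difference between $2$-adic and global generators as a finite colouring of the quadratic subextensions. We cannot compute a single one of these colours. However, Folkman's theorem in Ramsey theory provides a large subextension on which they all agree, and we show that this is enough (Theorem \ref{descent}).

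The first part draws on several earlier ideas. Free summands of units modulo $p$-th powers were exploited in towers of extensions by Ozaki \cite{Ozaki}. The calculation in \S\ref{symbols} is a form of R\'edei reciprocity (cf.\ \cite{Stevenhagen}). The principle that higher $2$-power information can be obtained by comparing the quadratic twists inside one multiquadratic field is due to Smith \cite{Smith}, who also uses Ramsey theory for a different purpose, and was applied to the negative Pell equation by Koymans and Pagano \cite{KP}. Our arguments do not use the results of these papers, and rely only on class field theory, the Chebotarev Density Theorem and Folkman's theorem.

Some consequences, including answers to two questions of Dummit and Kisilevsky \cite{DK}, are given in \S\ref{Minkowski section}.

We end with some notation. We write $G(F/E)$ for a Galois group, $G_E$ for the absolute Galois group of $E$, and $[m]$ for $\{1,\dots,m\}$. For $a,b\in E^\times$, the notation $a\sim b$ means that $a/b$ is a square in $E$. The Kummer character $\chi_a$ of $G_E$, the Hilbert symbol $(a,b)_v$ and the Artin symbol $[a/\fb]$ of a divisor $\fb$ in $E(\sqrt a)/E$ all take values in the additive group $\F_2$. A `tuple' always has $s:=|S|$ entries, and operations and relations on tuples are understood entry by entry.

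\section{Hypotheses and special fields}

We fix a number field $K$ and a finite set $S$ of places of $K$ containing the archimedean places, and write $S_2$ for the union of $S$ with the set of $2$-adic places. For a finite extension $E$ of $K$ we set $U_E:=\mathcal{O}_{E,S}^\times$. By a `prime' of $E$ we mean a place that is not above $S$. We write $\Div(E)$ for the free abelian group on the primes of $E$ and $\Cl(E)$ for the cokernel of $\dv\colon E^\times\to\Div(E)$, which is the $S$-class group of $E$.

\emph{A place above $S$ will be called unramified in an extension only if it splits completely.} With this convention, $\Cl(E)$ is the Galois group of the maximal unramified abelian extension of $E$. Except in \S\ref{subfield}, we assume the following.

\begin{hypothesis}\label{hyp}
The order $h$ of $\Cl(K)$ is odd.
\end{hypothesis}

We fix a tuple $u=(u_1,\dots,u_s)$ of generators of $U_K$ in which $u_1$ generates $\mu_K$. Its entries form a basis of $U_K/U_K^2$. For each prime $v$ of $K$ we fix $\varpi_v\in K^\times$ with $\dv\varpi_v=hv$.

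Let $\PP$ be the set of primes of $K$ that have residue characteristic greater than $2[K:\Q]+1$ and at which every element of $U_K$ is a square. For $\p\in\PP$, the ray $S$-class group modulo $\p$ has exactly one quotient of order $2$. Hence there is a unique quadratic extension $K(\sqrt{\p^*})$ of $K$ that is ramified precisely at $\p$, and $\dv\p^*\equiv\p\pmod 2$. We write $\KK$ for the compositum of these extensions, and call a finite extension of $K$ in $\KK$ a \emph{special field}. Special fields are unramified at $S_2$, and every special field other than $K$ is ramified at some prime in $\PP$.

For $\p\in\PP$ we fix an element $\tau_\p$ of an inertia subgroup of $G_K$ above $\p$ that topologically generates the tame quotient. It negates $\sqrt{\p^*}$ and fixes $\sqrt{\q^*}$ for all $\q\neq\p$.

\begin{examples}
(i) If $K=\Q$ and $S=\{\infty\}$, then $u=(-1)$, the set $\PP$ consists of the primes $p\equiv1\pmod4$, and one can take $p^*=p$. The reader may wish to keep this case in mind.

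(ii) For any $K$, Hypothesis \ref{hyp} holds as soon as the finite places in $S$ generate a subgroup of odd index in the ideal class group.
\end{examples}

\begin{lemma}\label{basic}\
\begin{itemize}
\item[(i)] If $\q\in\PP$, then $[\q^*/v]=[\varpi_v/\q]$ for every prime $v\neq\q$, and $[\q^*/\p]=[\p^*/\q]$ for every $\p\in\PP\setminus\{\q\}$.
\item[(ii)] If $E$ is special, then $U_E/U_K$ is torsion-free.
\end{itemize}
\end{lemma}

\begin{proof}
Claim (i) is the product formula for the symbols $(\varpi_v,\q^*)$ and $(\p^*,\q^*)$.

For (ii), suppose that $\zeta\in\mu_E\setminus\mu_K$ has order a power of a prime number $\ell$. Then $K(\zeta)$ is ramified at a prime in $\PP$, and so $\ell>2[K:\Q]+1$. But then $K(\zeta)/K$ is cyclic, hence quadratic, and so $\ell-1\le 2[K:\Q]$. This contradiction shows that $\mu_E=\mu_K$.

Now let $\varepsilon\in U_E$ have finite order modulo $U_K$. Then $g\mapsto g(\varepsilon)/\varepsilon$ is a homomorphism $G(E/K)\to\mu_K$, and so $\varepsilon^2\in U_K$. The special field $K(\varepsilon)$ is therefore unramified at all primes in $\PP$, and hence equals $K$.
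\end{proof}

We say that distinct primes $\p$ and $\q$ in $\PP$ are \emph{linked} if $[\p^*/\q]=1$. By Lemma \ref{basic}(i) this relation is symmetric. The next result is a version of the classical criterion of R\'edei and Reichardt (cf.\ \cite{Stevenhagen}).

\begin{lemma}\label{Redei}
Let $V$ be a non-empty finite subset of $\PP$, and let $k$ be generated over $K$ by a square root of $\prod_{\p\in V}\p^*$. Suppose that every function $e\colon V\to\F_2$ satisfying
\begin{equation}\label{harmonic}
\sum_{\q\in V\text{ linked to }\p}\bigl(e(\p)+e(\q)\bigr)=0\qquad\text{for all }\p\in V
\end{equation}
is constant. Then the Sylow $2$-subgroup $C$ of $\Cl(k)$ is annihilated by $2$.
\end{lemma}

\begin{proof}
As $h$ is odd, $G(k/K)$ acts on $C$ by inversion. The class field $H$ of $C/2C$ is therefore abelian over $K$. Again because $h$ is odd, $G(H/K)$ is generated by the inertia groups of the primes in $V$, each of which has order $2$. Hence $H=K(\sqrt{\p^*}:\p\in V)$.

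Every character of $C/2C$ is thus the Kummer character of an element $\prod_\q(\q^*)^{e(\q)}$, and adding a constant to $e$ does not change the character. Adding the constant $e(\p)$ shows that its value on the prime of $k$ above $\p$ is the sum in (\ref{harmonic}). The assumption therefore implies that the projections to $C$ of the ramified primes generate $C$. Each of these is annihilated by $2h$, and so by $2$.
\end{proof}

\section{Hilbert symbols}\label{symbols}

In this section we fix a special field $E$ and set $\Gamma:=G(E/K)$. A \emph{frame} of $E$ is a tuple $\gamma$ of elements of $E^\times$ with
\[ \dv\gamma\equiv0\pmod 2\qquad\text{and}\qquad \N_{E/K}\gamma\sim u.\]
Our eventual aim is to find frames that consist of $S$-units. Here we show that frames can be lifted to suitable quadratic extensions.

We fix a frame $\gamma$ and write $E_\gamma$ for the field generated over $E$ by the square roots of the elements $g\gamma_i$ with $g\in\Gamma$ and $i\in[s]$. This field is Galois over $K$, and $E_\gamma/E$ is unramified outside $S_2$. We say that $\phi\in G_K$ is \emph{compatible} with $\gamma$ if its images in $G(E_\gamma/K)$ and $\Gamma$ have the same order.

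\begin{lemma}\label{independence}\
\begin{itemize}
\item[(i)] The elements $g\gamma_i$ are independent modulo squares, and every non-trivial subextension of $E_\gamma/E$ is ramified at a place above $S_2$.
\item[(ii)] Each $\tau_\p$ is compatible with $\gamma$, and each element of $G(\KK/K)$ has a lift to $G_K$ that is compatible with $\gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $W$ be the group of all $a\in E^\times$ for which $E(\sqrt a)/E$ is unramified above $S_2$. Claim (i) says that the map $\F_2[\Gamma]^s\to E^\times/W$ defined by $\gamma$ is injective. If it is not, then its kernel has a non-zero $\Gamma$-invariant element, and so $W$ contains an element $\varepsilon$ of $U_K\setminus U_K^2$. Since $E/K$ is unramified at $S_2$, the extension $K(\sqrt\varepsilon)/K$ is then everywhere unramified. This contradicts Hypothesis \ref{hyp}.

The first part of (ii) holds because $E_\gamma/E$ is unramified above $\p$. By (i), one has $E_\gamma\cap\KK=E$, and $G(E_\gamma/E)$ is a free $\F_2[\Gamma]$-module, so that $G(E_\gamma/K)\to\Gamma$ splits. These two facts imply the second part.
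\end{proof}

\begin{proposition}\label{lifting}
Let $\phi\in G_K$ be compatible with $\gamma$, let $\Omega$ be a finite abelian extension of $E$ that is Galois over $K$, and let $\fb\in\Div(E)^s$. Then there are infinitely many $\q\in\PP$ with the following properties.
\begin{itemize}
\item[(i)] $\q$ is unramified in $\Omega$ and its Frobenius class in $G(\Omega/K)$ is the class of $\phi$.
\item[(ii)] The field $E':=E(\sqrt{\q^*})$ contains a tuple $\gamma'$ such that $\N_{E'/E}\gamma'\sim\gamma$ and $\dv\gamma'$ is congruent modulo $2$ to the extension of $\fb$ to $E'$.
\end{itemize}
In particular, if $\fb=0$, then $\gamma'$ is a frame of $E'$.
\end{proposition}

\begin{proof}
Let $f\in\{1,2\}$ be the order of $\phi$ in $\Gamma$, and let $H$ be the maximal unramified abelian extension of $E$. Let $Z$ be the group of classes $z\in E^\times/E^{\times2}$ for which $\sqrt z$ belongs to $H$ and is fixed by every $G_K$-conjugate of $\phi^f$.

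For $z\in Z\setminus\{1\}$ and $i\in[s]$, Hasse's norm theorem gives an element $\alpha_{z,i}$ of $E(\sqrt z)$ of norm $\gamma_i$. After multiplying by an element of norm one, we may assume that its trace is non-zero. Let $\Theta\supseteq S_2$ be a finite set of places of $K$ outside which all $\gamma_i$ and $\alpha_{z,i}$ are units. We enlarge $\Omega$ so that it contains $H$, $E_\gamma$ and $\sqrt{\varpi_v}$ for all $v\in\Theta\setminus S$. We also fix a finite Galois extension $\Omega'$ of $K$ containing $\Omega$ and all $\sqrt{\alpha_{z,i}}$.

Let $\kappa$ be an element of the commutator subgroup of $G_E$. Let $\q\notin\Theta$ be any of the infinitely many primes of residue characteristic greater than $2[K:\Q]+1$ that are unramified in $\Omega'$ and have the Frobenius class of $\phi\kappa$. As $\kappa$ fixes $\Omega$, property (i) holds. This has three consequences.
\begin{itemize}
\item[(a)] Each $\gamma_i$ is a square at every prime of $E$ above $\q$, because $\phi$ is compatible with $\gamma$. Taking norms shows that $\q\in\PP$. We set $d:=\q^*$.
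\item[(b)] $Z$ is dual to the quotient of $\Cl(E)/2$ by the classes of the primes above $\q$.
\item[(c)] For $v\in\Theta$, the class of $d$ in $K_v^\times/K_v^{\times2}$ is independent of $\kappa$ and $\q$, by Lemma \ref{basic}(i).
\end{itemize}

By (a) and Hasse's theorem, there is a tuple $\gamma'$ in $E'$ of norm $\gamma$. Since $\dv\gamma$ is even, $\dv\gamma'$ is congruent modulo $2$ to the extension of a tuple $\fc\in\Div(E)^s$ that is prime to $\q$. We are free to multiply $\gamma'$ by tuples in $E^\times$, and the primes above $\q$ become even in $E'$. In view of (b), it is therefore enough to choose $\kappa$ so that $[z/\fc_i]=[z/\fb_i]$ for all $z$ and $i$.

Fix $z\neq1$ and $i$, and write $\alpha:=\alpha_{z,i}$. After changing the sign of $\gamma_i'$ if necessary, the element $t:=\Tr\gamma_i'+\Tr\alpha$ of $E$ is non-zero. Denoting conjugation over $E$ by a bar, one has
\[ t\gamma_i'=(\gamma_i'+\alpha)(\gamma_i'+\bar\alpha)\qquad\text{and}\qquad t\alpha=(\gamma_i'+\alpha)(\bar\gamma_i'+\alpha).\]
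Thus $t\gamma_i'\in E'$ and $t\alpha\in E(\sqrt z)$ are both norms from $E(\sqrt d,\sqrt z)$. At each place $v$ of $E$, at least one of $d$, $z$ and $dz$ is a square. In these three cases, $(t,dz)_v$ is respectively equal to $(\gamma_i',z)_v$, to $(\alpha,d)_v$ and to $0$. (Here one may use either embedding of the relevant quadratic extension in $E_v$.) The product formula for $(t,dz)$ therefore gives
\[ \sum_{v\text{ split in }E'}\ord_v(\fc_i)\,[z/v]=\sum_{v\text{ split in }E(\sqrt z)}(\alpha,d)_v,\]
where $v$ runs over primes of $E$.

A prime $v$ that is inert in $E'$ contributes $\frac12\ord_v(\gamma_i)[z/v]$ to $[z/\fc_i]$, and this vanishes unless $v$ is above $\Theta$. Also $(\alpha,d)_v$ vanishes unless $v$ is above $\Theta\cup\{\q\}$. Hence (c) implies that
\begin{equation}\label{reciprocity}
[z/\fc_i]=\text{constant}+\sum_{v\mid\q}(\alpha,d)_v,
\end{equation}
where `constant' means independent of $\kappa$ and $\q$.

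Let $\chi_\alpha$ be the Kummer character of $\alpha$ on $G_{E(\sqrt z)}$. The sum in (\ref{reciprocity}) equals $\sum_g\chi_\alpha(g(\phi\kappa)^fg^{-1})$, where $g$ runs over fixed representatives in $G_K$ of $\Gamma/\langle\phi\rangle$. Using the identity $(\phi\kappa)^2=\phi^2(\phi^{-1}\kappa\phi)\kappa$ if $f=2$, we obtain
\begin{equation}\label{transfer}
[z/\fc_i]=\text{constant}+\sum_{g\in\mathcal R}\chi_\alpha(g\kappa g^{-1})
\end{equation}
for a fixed set $\mathcal R$ of representatives of $G_K/G_E$.

By Lemma \ref{independence}(i), $z$ and $\gamma_i$ are independent modulo squares. The extension $E(\sqrt z,\sqrt{\gamma_i},\sqrt\alpha)/E$ is therefore dihedral of degree $8$, and so for all $a,b\in G_E$ one has
\[ \chi_\alpha(aba^{-1}b^{-1})=\chi_{\gamma_i}(a)\chi_z(b)+\chi_z(a)\chi_{\gamma_i}(b).\]
By the same lemma, for each $l\in[s]$ there is an element $a_l$ of $G_H$ that negates $\sqrt{\gamma_l}$ and fixes all the other square roots defining $E_\gamma$. Given $b_1,\dots,b_s\in G_E$, we take $\kappa:=\prod_l a_lb_la_l^{-1}b_l^{-1}$. Then (\ref{transfer}) becomes
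\[ [z/\fc_i]=[z/\fc_i^0]+\chi_z(b_i),\]
where $\fc^0$ is the tuple obtained from any one prime with $\kappa=1$. The proof is completed by choosing $b_i$ to act on $H$ as the Artin symbol of $\fb_i-\fc_i^0$.
\end{proof}

\section{Divisors}\label{divisors}

Proposition \ref{lifting} controls divisors modulo $2$. We now use it to obtain control modulo any power of $2$. Throughout this section we fix $\rr\in\PP$ and set $\tau:=\tau_\rr$.

\subsection{Admissible sets}

By a \emph{pair} $(L,\Sigma)$ we mean a special field $L$ that is unramified at $\rr$, together with a finite set $\Sigma$ of places of $K$ containing $S_2$, $\rr$ and the primes that ramify in $L$. For a finite set $\Xi\supseteq S_2$ of places of $K$, we write $L\{\Xi\}$ for the maximal elementary abelian $2$-extension of $L$ unramified outside $\Xi$. It is a finite Galois extension of $K$.

We call a finite subset $Q$ of $\PP\setminus\Sigma$ \emph{admissible} for $(L,\Sigma)$ if it can be ordered as $\q_1,\dots,\q_m$ so that, for each $k$, the Frobenius class of $\q_k$ in
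\[ G(L\{\Sigma_k\}/K),\qquad\text{where }\Sigma_k:=\Sigma\cup\{\q_1,\dots,\q_{k-1}\},\]
is the class of $\tau$. Subsets of admissible sets are admissible, and enlarging $L$ or $\Sigma$ makes the condition stronger. For admissible $Q$ we set
\[ d_Q:=\rr^*\prod_{\q\in Q}\q^*\qquad\text{and}\qquad L_Q:=L(\sqrt{d_Q}).\]
Thus $L_\emptyset=L(\sqrt{\rr^*})$, and $\tau$ induces the non-trivial automorphism of $L_Q/L$.

\begin{lemma}\label{admissible}
Let $Q$ be admissible for $(L,\Sigma)$ and let $\q\in Q$.
\begin{itemize}
\item[(i)] $\q$ splits completely in $L$ and is linked to $\rr$.
\item[(ii)] There is an element $\pi_\q$ of $L^\times$ whose divisor is congruent modulo $2$ to a single prime above $\q$, and which is a square at all places above $(\Sigma\cup Q)\setminus\{\rr,\q\}$. It retains these properties if $Q$ is extended to a larger admissible set by appending primes.
\item[(iii)] $\N_{L/K}\pi_\q\sim\q^*$, and so $\q^*$ is a square at all places in $(\Sigma\cup Q)\setminus\{\rr,\q\}$.
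\end{itemize}
\end{lemma}

\begin{proof}
Let $\q=\q_k$ and set $\Xi_k:=\Sigma_k\setminus\{\rr\}$. The element $\tau$ negates $\sqrt{\rr^*}$ and acts trivially on $L\{\Xi_k\}$. Hence $\q$ is linked to $\rr$ and splits completely in $L\{\Xi_k\}$, which proves (i).

By class field theory, an id\`ele given by a uniformiser at one prime of $L$ above $\q$ is then the product of an element $\pi_\q$ of $L^\times$, a square, and an id\`ele that is $1$ above $\Xi_k$ and a unit elsewhere. For $l>k$, the prime $\q_l$ splits completely in $L\{\Xi_l\}$, which contains $\sqrt{\pi_\q}$. This proves (ii). Claim (iii) holds because the square root of $\N_{L/K}\pi_\q$ generates an extension of $K$ that is ramified precisely at $\q$.
\end{proof}

Let $Z_\rr$ be the group of classes $z\in L^\times/L^{\times2}$ for which $L(\sqrt z)/L$ is unramified outside $\rr$, and let $Z_0$ be the subgroup for which it is everywhere unramified. Given elements $\pi_\q$ as in Lemma \ref{admissible}, we write $\Pi_\q$ for the $\F_2[G(L/K)]$-submodule of $L^\times/L^{\times2}$ generated by $\pi_\q$. Taking valuations shows that each $\Pi_\q$ is free of rank one, and that the product of $Z_\rr$ and the groups $\Pi_\q$ is direct.

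\begin{lemma}\label{criterion}
Let $Q$ be admissible for $(L,\Sigma)$.
\begin{itemize}
\item[(i)] For $\q\in Q$ and $z\in Z_\rr$, there is a unique $z_\q\in\Pi_\q$ with $(zz_\q,\rr^*\q^*)_v=0$ for all $v\mid\q$. The map $z\mapsto z_\q$ is a homomorphism with kernel $Z_0$ that sends $\rr^*$ to $\q^*$.
\item[(ii)] Let $\fy\in\Div(L_Q)$ be supported on primes that are split over $L$, and suppose that
\[ \Bigl[\,z\prod_{\q\in Q}z_\q\Big/\N_{L_Q/L}\fy\Bigr]=0\qquad\text{for all }z\in Z_\rr.\]
Then there is an $\eta\in L_Q^\times$ with $(1-\tau)(\fy-\dv\eta)\in2(1-\tau)\Div(L_Q)$.
\end{itemize}
\end{lemma}

\begin{proof}
The map $\omega\mapsto((\omega,\rr^*\q^*)_v)_{v\mid\q}$ on $\Pi_\q$ is a homomorphism between free modules of rank one over the local ring $\F_2[G(L/K)]$. The coordinates of the image of $\pi_\q$ have sum $(\q^*,\rr^*\q^*)_\q$. This equals $1$, since $-1$ is a square at $\q$ and $\q$ is linked to $\rr$. The map is therefore bijective. Hence $z_\q$ exists, is unique and is multiplicative in $z$, and $z=\rr^*$ gives $z_\q=\q^*$.

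The class $z_\q$ is trivial if and only if $z$ is a square at all primes above $\q$. By admissibility, this means that all conjugates of $\tau$ fix $\sqrt z$, or equivalently that $z\in Z_0$. This proves (i).

For (ii), let $\mathbb{I}$ be the id\`ele group of $L$. Define a subgroup $\mathcal U=\prod_v\mathcal U_v$ by taking $\mathcal U_v$ to be $L_v^\times$ above $S$, trivial above $\rr$, the group of local norms from $L_Q$ above $Q$, and the group of local units elsewhere. Every character of the finite group $\mathbb I/L^\times\mathbb I^2\mathcal U$ corresponds to a class $z'$ for which $L(\sqrt{z'})/L$ is unramified outside $Q\cup\{\rr\}$, and which is locally equal to $1$ or $d_Q$ at each prime above $Q$.

We can write $z'=z\prod_\q\omega_\q$ with $z\in Z_\rr$ and $\omega_\q\in\Pi_\q$. For $v\mid\q$, Lemma \ref{admissible} gives
\[ 0=(z',d_Q)_v=(z\omega_\q,\rr^*\q^*)_v,\]
and so $\omega_\q=z_\q$. Now consider an id\`ele with divisor $\N_{L_Q/L}\fy$ whose components outside the support of this divisor are $1$. By assumption it is annihilated by every $z'$, and so belongs to $L^\times\mathbb I^2\mathcal U$.

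We thus obtain $\xi\in L^\times$ that is everywhere a local norm from $L_Q$, and whose divisor agrees modulo $2$ with $\N_{L_Q/L}\fy$ at all primes that split in $L_Q$. By Hasse's theorem, $\xi=\N_{L_Q/L}\eta$ for some $\eta$. The two coefficients of $\fy-\dv\eta$ above each split prime then have the same parity, and $1-\tau$ annihilates all other primes. This proves (ii).
\end{proof}

\subsection{Successive approximation}

A \emph{cycle} for $(L,\Sigma)$ is a finite formal $\Z$-linear combination of places of $\KK$, each lying above a prime in $\Sigma$ that splits completely in $L_\emptyset$. By Lemma \ref{admissible}(iii), such primes split completely in $L_\emptyset(\sqrt{\q^*}:\q\in Q)$ for every admissible $Q$. If $E$ is a special field in which the primes below a cycle $x$ split completely, then restriction of places gives a divisor $x_E\in\Div(E)$. This construction commutes with the Galois action and with norm maps.

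Since $L_\emptyset/L$ is ramified, the Chebotarev Density Theorem shows that, once $\Sigma$ is large enough, every class in $\Cl(L)$ contains $x_L$ for some cycle $x$.

A \emph{datum} $(L,\Sigma,\gamma,x)$ consists of a pair $(L,\Sigma)$, a frame $\gamma$ of $L_\emptyset$ and a tuple $x$ of cycles. For $j\geq1$, a \emph{solution of level $j$} is a triple $(Q,\delta,\fy)$ in which $Q$ is admissible, $\delta\in(L_Q^\times)^s$, $\fy\in\Div(L_Q)^s$ and
\begin{equation}\label{solution}
\N_{L_Q/L}\delta\sim\N_{L_\emptyset/L}\gamma,\qquad (1-\tau)\dv\delta=(1-\tau)(2x_{L_Q}+2^j\fy).
\end{equation}
The solution is \emph{strict} if the class of $\N_{L_Q/L}\fy$ belongs to $2\Cl(L)^s$.

When looking for solutions we may always enlarge $\Sigma$. We may also replace $(\delta,\fy)$ by $(\delta\eta^{2^j},\fy+\dv\eta)$, and so assume that the primes of $K$ below $\fy$ split completely in $L_Q$. This does not affect strictness.

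\begin{proposition}\label{approximation}
Every datum has a strict solution of every level.
\end{proposition}

Only the case $x=0$ will be applied. The general statement is needed because the induction changes both $L$ and $x$.

\begin{proof}
\emph{Step 1. Every datum has a strict solution of level $1$.}

Set $E:=L_\emptyset$ and write $\dv\N_{E/L}\gamma=2\mathfrak e$. After enlarging $\Sigma$, choose a tuple $y$ of cycles for which $y_L-x_L+\mathfrak e$ is principal. Apply Proposition \ref{lifting} with $\phi=\tau$, $\Omega=L\{\Sigma\}$ and $\fb=y_E$. This gives an admissible set $Q=\{\q\}$ and a tuple $\gamma'$ in $E'$ with $\dv\gamma'\equiv(1+\tau_\q)y_{E'}\pmod2$.

Set $M:=L_Q$ and $\delta:=\N_{E'/M}\gamma'$, so that $\N_{M/L}\delta\sim\N_{E/L}\gamma$. Since $\tau_\q$ and $\tau$ agree on $M$, we can write
\[ \dv\delta=(1-\tau)y_M+2\fa.\]
Taking norms to $L$ shows that $\N_{M/L}\fa$ lies in the class of $\mathfrak e$. As $(1-\tau)^2=2(1-\tau)$, the conditions (\ref{solution}) hold with $j=1$ and $\fy:=y_M-x_M+\fa$, and $\N_{M/L}\fy$ is principal.

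\medskip
\emph{Step 2. Enlarging the field.}

We next describe a construction that is used in both remaining steps. Given a datum $(L,\Sigma,\gamma,x)$ and a natural number $m$, we apply Proposition \ref{lifting} $m$ times, taking $\phi=\tau$, $\fb=0$ and $\Omega=L\{\Sigma_k\}$ at the $k$-th stage. This gives an admissible set $A$ of cardinality $m$ and, with
\[ L':=L(\sqrt{\q^*}:\q\in A),\]
a frame $\gamma'$ of $L'_\emptyset$ satisfying $\N_{L'_\emptyset/L_\emptyset}\gamma'\sim\gamma$. Let $\Sigma'$ be a finite set of places containing $\Sigma\cup A$. Then $(L',\Sigma')$ is a pair, and every cycle for $(L,\Sigma)$ is a cycle for $(L',\Sigma')$.

Suppose that $(Q,\delta',\fy')$ is a solution of level $j$ for a datum $(L',\Sigma',\gamma',x')$, and that the primes below $\fy'$ split completely in $M':=L'_Q$. Then $A\cup Q$, ordered with $A$ first, is admissible for $(L,\Sigma)$. For each $\q\in A$ we set
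\[ M_\q:=L_{Q\cup\{\q\}}\subseteq M',\qquad \delta_\q:=\N_{M'/M_\q}\delta',\qquad \fy_\q:=\N_{M'/M_\q}\fy'.\]
On taking norms in (\ref{solution}) we find that
\begin{equation}\label{pushed}
\N_{M_\q/L}\delta_\q\sim\N_{L_\emptyset/L}\gamma,\qquad (1-\tau)\dv\delta_\q=(1-\tau)(2x'_{M_\q}+2^j\fy_\q).
\end{equation}
The essential point is that the tuple
\[ \fw:=\N_{M_\q/L}\fy_\q=\N_{M'/L}\fy'\]
is independent of $\q$. We do not know $\fw$ in advance, but we can design $x'$ so that, whatever $\fw$ is, some choice of $\q$ compensates for it.

\medskip
\emph{Step 3. If $j\ge2$ and every datum has a solution of level $j$, then every datum has a strict solution of level $j$.}

After enlarging $\Sigma$, choose tuples of cycles $y^{(1)},\dots,y^{(m)}$ whose restrictions to $L$ represent all elements of $\Cl(L)^s$. Carry out Step 2 with $A=\{\q_1,\dots,\q_m\}$, $\Sigma'=\Sigma\cup A$ and
\[ x':=x+2^{j-2}\sum_{k\in[m]}(1-\tau_{\q_k})y^{(k)}.\]
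On the field $M:=M_{\q_k}$, the element $\tau_{\q_k}$ acts as $\tau$, whilst $\tau_{\q_l}$ acts trivially for $l\neq k$. Hence
\[ (1-\tau)\,2x'_M=(1-\tau)\bigl(2x_M+2^jy^{(k)}_M\bigr).\]
By (\ref{pushed}), the triple $(Q\cup\{\q_k\},\,\delta_{\q_k},\,y^{(k)}_M+\fy_{\q_k})$ is therefore a solution of level $j$ for the original datum. The norm to $L$ of its last entry is $y_L^{(k)}+\fw$, and this is principal for a suitable $k$.

\medskip
\emph{Step 4. If $j\ge1$ and every datum has a strict solution of level $j$, then every datum has a solution of level $j+1$.}

Let $D$ be the finite set of homomorphisms $Z_\rr\to\F_2^s$ that vanish on $Z_0$ and on $\rr^*$. Begin Step 2 with a set $A=\{\q_\theta\}_{\theta\in D}$ indexed by $D$, and fix elements $\pi_\q$ for $\q\in A$.

By Lemma \ref{criterion}(i), the map $z\mapsto z_\q$ embeds $Z_\rr/\langle Z_0,\rr^*\rangle$ in $\Pi_\q/\langle\q^*\rangle$. Moreover, the product of $Z_\rr$ and the groups $\Pi_\q$ is direct. The Chebotarev Density Theorem therefore gives a tuple $\fl$ of primes of $L$, of degree one over $K$ and not above $\Sigma\cup A$, such that
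\begin{equation}\label{choice}
[z/\fl]=0,\qquad[\q_\theta^*/\fl]=0,\qquad[z_{\q_\theta}/\fl]=\theta(z)
\end{equation}
for all $z\in Z_\rr$ and $\theta\in D$. The primes of $K$ below $\fl$ split completely in $L'_\emptyset$. We add them to $\Sigma\cup A$ to form $\Sigma'$, and choose a tuple $y$ of places of $\KK$ with $y_L=\fl$. We now complete Step 2 with a strict solution for $x':=x+2^{j-1}y$, and fix elements $\pi_\p\in L^\times$ for the primes $\p\in Q$ of the admissible set $A\cup Q$.

By (\ref{pushed}), for each $\q\in A$ the triple
\begin{equation}\label{candidate}
(Q\cup\{\q\},\ \delta_\q,\ y_{M_\q}+\fy_\q)
\end{equation}
is a solution of level $j$ for the original datum. Its last entry is supported on primes that are split over $L$, and has norm $\fl+\fw$.

If $\omega$ belongs to $Z_0$, or to $\Pi_\q$ for some $\q\in A$, then $L'(\sqrt\omega)/L'$ is everywhere unramified. Strictness thus implies that
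\begin{equation}\label{vanishing}
[\omega/\fw]=[\omega/\N_{M'/L'}\fy']=0.
\end{equation}
Consider the homomorphism $\theta\colon Z_\rr\to\F_2^s$ given by
\[ \theta(z):=\Bigl[\,z\prod_{\p\in Q}z_\p\Big/\,\fl+\fw\Bigr].\]
It vanishes on $Z_0$, by (\ref{choice}) and (\ref{vanishing}). It also vanishes on $\rr^*$, because the primes in $\fl$ and $\fw$ split in $L(\sqrt{d_Q})$. Hence $\theta\in D$. For $\q:=\q_\theta$ and every $z\in Z_\rr$, the equalities (\ref{choice}) and (\ref{vanishing}) now give
\[ \Bigl[\,zz_\q\prod_{\p\in Q}z_\p\Big/\,\fl+\fw\Bigr]=\theta(z)+\theta(z)=0.\]
We can therefore apply Lemma \ref{criterion}(ii) to each of the $s$ divisors in the last entry of (\ref{candidate}). If $\eta$ is the resulting tuple, then $\delta_\q\eta^{-2^j}$ gives a solution of level $j+1$.

\medskip
Steps 1, 3 and 4 prove the proposition by induction on $j$.
\end{proof}

\section{Module structures}

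\subsection{Norms of units}

An element whose divisor is divisible by a high power of $2$ is an $S$-unit times a square, provided that the relevant part of the class group has small exponent. We now arrange for both conditions to hold at once.

\begin{theorem}\label{norms}
For every $n\geq 0$ there is a special field $F$ of degree $2^n$ over $K$ with $\N_{F/K}U_F=U_K$.
\end{theorem}

\begin{proof}
The quotient $U_K/\N_{F/K}U_F$ is a finite $2$-group, and so it vanishes if and only if $F$ has a frame consisting of $S$-units. This is true for $F=K$. We assume that $F$ has degree $2^n$ and has such a frame $\varepsilon$, and construct a quadratic extension $M$ of $F$ with the same property.

Let $R$ be the set of primes that ramify in $F$. By Lemma \ref{independence}(ii), the prime given by Proposition \ref{lifting} can be made to be linked, or not linked, to each of finitely many given primes in $\PP$, as we please. Applying the proposition repeatedly with $\fb=0$, we choose distinct primes $\fa_\p$, for $\p\in R$, and then $\rr$, all in $\PP\setminus R$, so that the following conditions hold.
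\begin{itemize}
\item[-] Amongst the primes in $R\cup\{\fa_{\p'}\}_{\p'\in R}\cup\{\rr\}$, the prime $\fa_\p$ is linked precisely to $\p$ and $\rr$.
\item[-] With $L:=F(\sqrt{\fa_\p^*}:\p\in R)$, the field $L_\emptyset=L(\sqrt{\rr^*})$ has a frame $\gamma$ with $\N_{L_\emptyset/F}\gamma\sim\varepsilon$.
\end{itemize}
Choose $\Sigma$ so that $(L,\Sigma)$ is a pair, and let $(Q,\delta,\fy)$ be a solution of level $n+3$ for the datum $(L,\Sigma,\gamma,0)$. Set
\[ d:=d_Q\prod_{\p\in R}\fa_\p^*\qquad\text{and}\qquad M:=F(\sqrt d)\subseteq L_Q,\]
so that $\tau$ generates $G(M/F)$.

The tuple $\beta:=\N_{L_Q/M}\delta$ satisfies $\N_{M/F}\beta\sim\varepsilon$. Multiplying $\beta$ by a tuple in $F^\times$ does not change $(1-\tau)\dv\beta$, and so we may assume that $\N_{M/F}\beta=\varepsilon$. Then $(1+\tau)\dv\beta=0$, and (\ref{solution}) implies that
\begin{equation}\label{beta}
\dv\beta=2^{n+2}\fc,\qquad\text{where }\fc:=(1-\tau)\N_{L_Q/M}\fy.
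\end{equation}

We claim that Lemma \ref{Redei} applies to every quadratic extension $k$ of $K$ in $M$ that is not contained in $F$. Such a field corresponds to a set
\[ V=\{\rr\}\cup Q\cup\{\fa_\p\}_{\p\in R}\cup R'\qquad\text{with }R'\subseteq R.\]
Let $e$ satisfy (\ref{harmonic}). After adding a constant we may assume that $e(\rr)=0$. By Lemma \ref{admissible}, a prime in $Q$ is linked in $V$ only to $\rr$, and the same is true of $\fa_\p$ if $\p\notin R'$. Hence $e$ vanishes at these primes. For $\p\in R'$, the equation at $\fa_\p$ reads $e(\p)+e(\rr)=0$, and so $e$ vanishes on $R'$. The equation at $\p$ then gives $e(\fa_\p)=0$. This proves the claim.

Let $c\in\Cl(M)$ be the class of an entry of $\fc$. It satisfies $\tau c=-c$, and has $2$-power order by (\ref{beta}). In $\Z[G(M/K)]$ one has
\[ 2^n(1-\tau)=\sum_J(1-\tau)T_J,\]
where $J$ runs over the subgroups of index $2$ that do not contain $\tau$. Each $T_Jc$ comes from the Sylow $2$-subgroup of $\Cl(M^J)$, and so the claim gives $2^{n+1}c=2\sum_JT_Jc=0$. Thus $2^{n+1}\fc=\dv\eta$ for a tuple $\eta$ in $M^\times$. By (\ref{beta}), $\beta\eta^{-2}$ is a frame of $M$ consisting of $S$-units.
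\end{proof}

\subsection{Passage to a subfield}\label{subfield}

We use Folkman's theorem in the following form (see \cite[\S3.4]{GRS}). Given $n$ and $c$, there is an $m$ such that, for every colouring of the non-empty subsets of $[m]$ with $c$ colours, there are $n$ pairwise disjoint non-empty subsets all of whose non-empty unions have the same colour. In particular, every colouring of $\F_2^m\setminus\{0\}$ with $c$ colours is constant on the non-zero vectors of some subspace of dimension $n$. We write $m(n)$ for such an integer $m$ in the case $c=2^{n-1}$.

The next result does not require Hypothesis \ref{hyp}.

\begin{theorem}\label{descent}
Let $n$ be a natural number and $F/K$ a Galois extension with group $(\Z/2)^{m(n)}$ in which $S$ splits completely. Suppose that $U_F/U_K$ is torsion-free and that $\N_{F/K}U_F=U_K$. Then $F$ contains an extension $L$ of $K$ of degree $2^n$ that satisfies (\ref{main iso}).
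\end{theorem}

\begin{proof}
We begin with an observation about any intermediate field $E$ of $F/K$.
\begin{itemize}
\item[$(*)$] If the norms of $\eta_1,\dots,\eta_s\in U_E$ generate $U_K$, then the conjugates of the $\eta_i$ form a basis of $U_E/U_E^2$.
\end{itemize}
Indeed, $U_K/U_K^2$ injects into $U_E/U_E^2$, since $U_E/U_K$ is torsion-free. The map $\F_2[G(E/K)]^s\to U_E/U_E^2$ defined by the $\eta_i$ is therefore injective on invariants, and hence injective. Both sides have dimension $s[E:K]$, and this proves $(*)$.

Choose $\varepsilon\in U_F^s$ with $\N_{F/K}\varepsilon=u$. For each non-trivial character $\chi$ of $G(F/K)$, let $k_\chi$ be the corresponding quadratic extension of $K$ and set $V_\chi:=U_{k_\chi}/U_K$, written additively. This is a free abelian group of rank $s$, on which the generator $\sigma_\chi$ of $G(k_\chi/K)$ acts as $-1$. Let $\varepsilon_{\chi,i}\in V_\chi$ be the class of $\N_{F/k_\chi}\varepsilon_i$. By $(*)$, these classes form a basis of $V_\chi/2^nV_\chi$.

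The map $\mathrm{SL}_s(\Z)\to\mathrm{SL}_s(\Z/2^n)$ is surjective. Hence there are $b_\chi\in(\Z/2^n)^\times$ and a $\Z$-basis $e_{\chi,1},\dots,e_{\chi,s}$ of $V_\chi$ with
\[ (e_{\chi,1},e_{\chi,2},\dots,e_{\chi,s})\equiv(b_\chi\varepsilon_{\chi,1},\varepsilon_{\chi,2},\dots,\varepsilon_{\chi,s})\pmod{2^nV_\chi}.\]
We colour $\chi$ by $b_\chi$. Folkman's theorem gives a group $X$ of $2^n$ characters whose non-trivial elements all have the same colour. Let $L$ be the field corresponding to $X$ and set $G:=G(L/K)$.

We represent the common colour by an integer $b$ prime to $w$, and replace $\varepsilon_1$ by $\varepsilon_1^b$. Since $u_1^b$ still generates $\mu_K$, the norms of the $\varepsilon_i$ still generate $U_K$. In addition, one now has $e_{\chi,i}\equiv\varepsilon_{\chi,i}\pmod{2^nV_\chi}$ for all $i\in[s]$ and all $\chi\in X\setminus\{1\}$. We can therefore choose $t_{\chi,i}\in U_{k_\chi}$ whose class in $V_\chi$ is $2^{-n}(e_{\chi,i}-\varepsilon_{\chi,i})$, and set
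\[ \xi_{\chi,i}:=t_{\chi,i}/\sigma_\chi(t_{\chi,i})\qquad\text{and}\qquad \eta_i:=\N_{F/L}(\varepsilon_i)\prod_{\chi\in X\setminus\{1\}}\xi_{\chi,i}.\]

The element $\xi_{\chi,i}$ has norm $1$ from $k_\chi$ to $K$. Its norms from $L$ to $K$, and to $k_\psi$ for $\psi\neq\chi$, are thus trivial. Its norm from $L$ to $k_\chi$ is its $2^{n-1}$-th power, which has class $e_{\chi,i}-\varepsilon_{\chi,i}$ in $V_\chi$. It follows that $\N_{L/K}\eta_i=\N_{F/K}\varepsilon_i$, and that $\N_{L/k_\chi}\eta_i$ has class $e_{\chi,i}$.

The $\Z[G]$-module $W$ generated by $\eta_1,\dots,\eta_s$ therefore contains $U_K$ and every $U_{k_\chi}$ with $\chi\in X\setminus\{1\}$. The identity $2^n=\sum_{\chi\in X}\sum_{g\in G}\chi(g)g$ then shows that $U_L/W$ is annihilated by $2^n$. On the other hand, $(*)$ gives $U_L=WU_L^2$. Hence $W=U_L$.

Finally, the kernel of the resulting surjection $\Z[G]^s\to U_L$ has rank one and contains $(wT_G,0,\dots,0)$. It is therefore contained in $\Z\cdot(T_G,0,\dots,0)$. As $\N_{L/K}\eta_1=u_1^b$ has order $w$, the kernel is generated by $(wT_G,0,\dots,0)$. This proves (\ref{main iso}).
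\end{proof}

\subsection{The proof of Theorem \ref{main}}

By Theorem \ref{norms} and Lemma \ref{basic}(ii), for every $n$ there is a special field that satisfies the assumptions of Theorem \ref{descent}. Hence there are special fields $L$ of arbitrarily large degree that satisfy (\ref{main iso}).

This property passes to every intermediate field $L^J$. Indeed, (\ref{main iso}) amounts to an exact sequence
\[ 0\to\Z\to\Z[G]^s\to U_L\to0\]
in which $1$ maps to $(wT_G,0,\dots,0)$. Since $H^1(J,\Z)=0$, taking $J$-invariants gives a sequence of the same form for $G/J$ and $U_{L^J}$, in which the generators are replaced by their norms.

For fixed $n$, the number of intermediate fields of degree $2^n$ tends to infinity with $[L:K]$. All of them are special, and so are tamely ramified and completely split at $S$. This proves the first assertion of Theorem \ref{main}, and the second is the case $K=\Q$ and $S=\{\infty\}$. \qed

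\begin{remark}\label{genus}
Let $G=(\Z/2)^n$ with $n\ge2$, set $\Lambda:=\Z[G]/(T_G)$ and write $\mathfrak M\cong\Z^{2^n-1}$ for its maximal order. The lattices that are locally isomorphic to $\Lambda$ are classified by $\mathfrak M_2^\times/\Lambda_2^\times\mathfrak M^\times$, where the subscript denotes completion at $2$. The ring $\Lambda_2$ is local and $(\mathfrak M:\Lambda)=2^{n2^{n-1}-n}$, so that
\[ (\mathfrak M_2^\times:\Lambda_2^\times)=2^{n2^{n-1}-n-2^n+2}.\]
Since $\Lambda^\times$ contains $\pm G$, one also has $(\mathfrak M^\times:\Lambda^\times)\le2^{2^n-n-2}$. The genus of $\Lambda$ thus contains at least $2^{(n-4)2^{n-1}+4}$ classes. Only one of them consists of cyclic modules.
\end{remark}

\section{Minkowski units}\label{Minkowski section}

We first spell out what Theorem \ref{main} says over $\Q$.

\begin{corollary}\label{rational}
For every natural number $n$, there are infinitely many real multiquadratic fields $L$ of degree $2^n$ that contain a unit $\eta$ of norm $-1$ with the following properties.
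\begin{itemize}
\item[(i)] Any $2^n-1$ of the conjugates of $\eta$ form a system of fundamental units of $L$.
\item[(ii)] For every subfield $E$ of $L$, the conjugates of $\N_{L/E}\eta$ generate $\mathcal O_E^\times$.
\item[(iii)] Products of conjugates of $\eta$ realise all possible signatures.
\end{itemize}
\end{corollary}

\begin{proof}
Let $\eta$ correspond to $1$ under an isomorphism $\mathcal O_L^\times\cong\Z[G]/(2T_G)$. Its norm has order $2$, and so is $-1$. Claim (i) holds because any $2^n-1$ elements of $G$ form a basis of $\Z[G]/(T_G)$, and (ii) was shown in the proof of Theorem \ref{main}. The signature map $\mathcal O_L^\times\to\F_2[G]$ is $G$-equivariant and sends $\eta$ to an element of augmentation $1$. Such an element is a unit of $\F_2[G]$, and this proves (iii).
\end{proof}

\begin{remark}
Dummit and Kisilevsky \cite{DK} ask whether, for a given $n$, every quadratic subfield of a real multiquadratic field of degree $2^n$ can have a fundamental unit of norm $-1$, and, if so, whether such a field can have units of all signatures. Corollary \ref{rational} answers both questions affirmatively for all $n$.

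As $k$ runs over the quadratic subfields of $L$, the elements $\varepsilon_k:=\N_{L/k}\eta$ are fundamental units and satisfy $\prod_k\varepsilon_k=\pm\eta^{2^{n-1}}$. The unit $\eta$ is thus an analogue in degree $2^n$ of the unit $\sqrt{\varepsilon_1\varepsilon_2\varepsilon_3}$ that appears in Kubota's work \cite{Kubota} on biquadratic fields.
\end{remark}

To relate Theorem \ref{main} to \cite{BLM}, we write $m_{L/K,S}$ for the largest rank of a free $\F_2[G]$-summand of $\F_2\otimes_\Z(\mathcal O_{L,S}^\times/\mu_L)$. This is the analogue for $p=2$ of the number of independent Minkowski $S$-units considered there. Comparing dimensions shows that $m_{L/K,S}\le|S|-1$. Since at least $n$ primes ramify in a special field of degree $2^n$, the proof of Theorem \ref{main} has the following immediate consequence.

\begin{corollary}\label{maximal}
Assume Hypothesis \ref{hyp}. Then there are multiquadratic extensions $L/K$, ramified at arbitrarily many primes, for which $m_{L/K,S}$ attains its maximum value $|S|-1$.
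\end{corollary}

This behaviour differs from that of the family of cyclic extensions of odd degree studied in \cite{BLM}. There the $p$-parts of the $S$-class groups are assumed to be cyclic and, up to a bounded error, the invariant falls by one for each ramified prime \cite[Cor.~5.1]{BLM}.

\begin{remark}
The proof of Theorem \ref{descent} uses in an essential way that every character of $G$ takes values in $\{\pm1\}$. It gives no information on, for example, whether there are infinitely many cyclic fields of a given prime degree $\ell\geq23$ with a strong Minkowski unit.
\end{remark}

\end{document}
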